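\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ty}{T_{(-y)*}}
\newcommand{\TT}{\mathbf{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Hirzebruch classes of Hilbert schemes]{Hirzebruch classes of Hilbert schemes of points via a bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura for the Hirzebruch classes of the Hilbert schemes of points on a smooth quasi-projective variety, pushed forward to the symmetric products. The Euler product of the punctual Hilbert schemes is realized by an isomorphism of graded varieties. Applied point by point, this isomorphism yields a bijection which reduces the formula to a fixed point computation on the powers of a manifold. No power structure or motivic exponentiation is needed, and no generating series formula is assumed.
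\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex quasi-projective variety of pure dimension $d$. There are two standard moduli spaces of $n$ points on $X$. The symmetric product $X^{(n)}=X^n/S_n$ parametrizes effective zero-cycles of degree $n$, and the Hilbert scheme $X^{[n]}$, taken here with its reduced structure, parametrizes subschemes of length $n$. They are related by the proper \emph{Hilbert--Chow morphism} $\pi_n:X^{[n]}\to X^{(n)}$. Its fibers are built from the \emph{punctual Hilbert schemes} $\Hilb^n_{\C^d,0}$, whose points are the subschemes of $\C^d$ of length $n$ supported at the origin.

For surfaces, G\"ottsche computed the Betti numbers of $X^{[n]}$ \cite{G1} and later its class in the Grothendieck ring $K_0(var/\C)$ \cite{G2}. In higher dimensions $X^{[n]}$ is usually singular, and one tries instead to express its invariants through those of $X$ and of the punctual Hilbert schemes. Cheah \cite{C} did so for the Hodge--Deligne polynomial, and Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} for the class in $K_0(var/\C)$. Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura then treated the un-normalized motivic Hirzebruch classes
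$$T_{y*}(Z)\in H_*(Z):=H^{BM}_{even}(Z)\otimes\Q[y]$$
of \cite{BSY}. The purpose of this note is to give a simpler proof of their theorem. The notation is explained after the statement.

\begin{theorem}[{\cite[Theorem 1.1]{CMOSY}}]\label{main}
Let $X$ be a smooth complex quasi-projective variety of pure dimension $d$, and define $\alpha_k\in K_0(var/\C)$ by the Euler product
\begin{equation}\label{euler}
1+\sum_{n\ge1}[\Hilb^n_{\C^d,0}]\,t^n=\prod_{k\ge1}(1-t^k)^{-\alpha_k}.
\end{equation}
Then, in the Pontrjagin ring $PH_*(X)$,
\begin{align*}
\sum_{n\ge0}\pi_{n*}\Ty(X^{[n]})\,t^n
&=\prod_{k\ge1}(1-t^kd^k_*)^{-\chi_{-y}(\alpha_k)\cdot\Ty(X)}\\
&=\Big(1+\sum_{n\ge1}\chi_{-y}(\Hilb^n_{\C^d,0})\,t^nd^n_*\Big)^{\Ty(X)}.
\end{align*}
\end{theorem}

In (\ref{euler}), one sets $(1-t^k)^{-[Y]}=\sum_{m\ge0}[Y^{(m)}]\,t^{km}$ for a variety $Y$, and extends this to a homomorphism in the exponent. Since $(1-t^k)^{-\alpha}=1+\alpha t^k+\cdots$, the $\alpha_k$ are uniquely determined.

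The Pontrjagin ring is $PH_*(X)=\prod_{n\ge0}H_*(X^{(n)})\,t^n$. Its product $\odot$ is the cross product followed by push-forward under the finite addition maps $X^{(n)}\times X^{(m)}\to X^{(n+m)}$. Let $d^n:X\to X^{(n)}$ send $x$ to the cycle $n\cdot x$. The Adams operation $\Psi_r$ multiplies $H^{BM}_{2j}$ by $r^{-j}$ and replaces $y$ by $y^r$; it commutes with proper push-forward. For $\gamma\in H_*(X)$, put
\begin{equation}\label{hexp}
(1-t^kd^k_*)^{-\gamma}:=\exp\Big(\sum_{r\ge1}d^{kr}_*\Psi_r(\gamma)\,\frac{t^{kr}}{r}\Big)\in PH_*(X).
\end{equation}
This operation turns sums into products. When $X$ is a point, it defines $(1-t^k)^{-b}$ for $b\in\Q[y]$. Finally, if $1+\sum a_nt^n=\prod(1-t^k)^{-b_k}$ with $a_n,b_k\in\Q[y]$, then $(1+\sum a_nt^nd^n_*)^{\gamma}$ stands for $\prod(1-t^kd^k_*)^{-b_k\gamma}$.

\medskip

A finite subscheme of $X$ can be regarded as a finite subset of $X$ labeled by points of the punctual Hilbert schemes, and one would like to substitute (\ref{euler}) for the labels. But (\ref{euler}) is an identity of virtual classes, which cannot be applied to points. In \cite{CMOSY} this is overcome by refining the power structure of \cite{GLM0} to a motivic exponentiation over the symmetric products, establishing its rules on Grothendieck semi-groups, and extending it to Grothendieck groups. The theorem is then deduced from a relative motivic formula for Hilbert schemes \cite{BBS} and a generating series for symmetric products \cite{CMSSY}. A later treatment of the relative motive, for $X=\C^d$, works with equivariant Grothendieck groups and relative lambda operations \cite{R}.

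Our strategy is to replace (\ref{euler}) by a statement that can be applied to points. Write $F=\bigsqcup_n\Hilb^n_{\C^d,0}$, and write $\Sym$ for the union of all symmetric products. An elementary recursion (Lemma \ref{swap}) gives graded varieties $A$ and $B$, with $\alpha_k=[A_k]-[B_k]$, and an \emph{isomorphism}
$$F\times\Sym B\cong\Sym A.$$
Using it at every point of $X$, we obtain a bijection
$$\Big(\bigsqcup_nX^{[n]}\Big)\times\Sym(X\times B)\longleftrightarrow\Sym(X\times A)$$
which preserves the underlying zero-cycle on $X$ and is a piecewise isomorphism (Proposition \ref{bij}). It remains to compute the Hirzebruch classes of the two symmetric products, and to divide. Besides standard facts on varieties, such as resolution of singularities, we quote only the three general results listed in \S\ref{tools}. All three also underlie the earlier proof.

What is new here, to our knowledge, is Lemma \ref{swap} and its use in place of the motivic formalism. The other ideas are due to earlier authors. Cutting Hilbert schemes into labeled configuration spaces is the method of \cite{C,G2,GLM,BBS}. Regrouping labels point by point is how the power structure axioms are checked in \cite{GLM0}, where virtual series are also written as quotients of effective ones. The fixed point computation in Lemma \ref{smooth} is Moonen's \cite{M}, after Hirzebruch and Zagier \cite{Za}, and the reduction to that computation by additivity and Du Bois' theorem comes from \cite[\S2]{CMSSY}. We prove these steps in full.

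\section{Euler products of graded varieties}

A \emph{variety} is a reduced quasi-projective scheme over $\C$, possibly reducible or empty. Points are closed points.

\begin{defn}
A \emph{graded variety} is a disjoint union $V=\bigsqcup_{n\ge0}V_n$ of varieties. A point $v\in V_n$ has \emph{weight} $|v|=n$. Morphisms preserve weights, and weights add in products. If $A$ is a graded variety with $A_0=\emptyset$, then $\Sym A$ is the graded variety of finite formal sums of points of $A$, graded by total weight:
\begin{equation}\label{sym}
(\Sym A)_n=\bigsqcup_{m_1+2m_2+\cdots+nm_n=n}A_1^{(m_1)}\times\cdots\times A_n^{(m_n)}.
\end{equation}
Its only point of weight zero is the empty sum.
\end{defn}

\begin{lemma}\label{swap}
Let $F$ be a graded variety such that $F_0$ is a point. There are graded varieties $A$ and $B$, with $A_0=B_0=\emptyset$, and an isomorphism
$$F\times\Sym B\cong\Sym A.$$
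\end{lemma}

\begin{proof}
Let $n\ge1$, and suppose that $A_k$ and $B_k$ have been chosen for $k<n$. However the remaining ones are chosen, (\ref{sym}) gives
$$(F\times\Sym B)_n=U_n\sqcup B_n,\qquad(\Sym A)_n=A_n\sqcup V_n,$$
where the varieties $U_n$ and $V_n$ involve only $F$ and the $A_k,B_k$ with $k<n$. Take $A_n:=U_n$ and $B_n:=V_n$.
\end{proof}

From now on $F_n=\Hilb^n_{\C^d,0}$, with its reduced structure, and we fix $A$, $B$ and an isomorphism as in the lemma. Taking classes in $K_0(var/\C)$ and using (\ref{sym}), we find
$$\Big(\sum_{n\ge0}[F_n]\,t^n\Big)\prod_{k\ge1}(1-t^k)^{-[B_k]}=\prod_{k\ge1}(1-t^k)^{-[A_k]}.$$
By the uniqueness of the exponents in (\ref{euler}),
\begin{equation}\label{alpha}
\alpha_k=[A_k]-[B_k].
\end{equation}

\begin{example}
Since $F_1$ is a point, the first three pairs $(A_k,B_k)$ are $(pt,\emptyset)$, $(F_2,pt)$ and $(F_3\sqcup pt,\,F_2\sqcup pt)$. Thus $\alpha_1=1$, $\alpha_2=[F_2]-1$ and $\alpha_3=[F_3]-[F_2]$, in agreement with \cite[\S1]{CMOSY}.
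\end{example}

\section{Hilbert schemes and symmetric products}

\subsection{Two standard facts}
For a variety $Z$, the group $K_0(var/Z)$ is generated by the isomorphism classes $[V\to Z]$, subject to $[V\to Z]=[V'\to Z]+[V\setminus V'\to Z]$ for $V'\subset V$ closed.

\begin{lemma}\label{piece}
If $f:V\to V'$ is a bijective morphism of varieties over $Z$, then $[V\to Z]=[V'\to Z]$.
\end{lemma}

\begin{proof}
Assume $V'\ne\emptyset$. An irreducible component of $V'$ is dominated by exactly one component of $V$, and birationally so, because $f$ is bijective and the characteristic is zero. Hence $f$ is an isomorphism over a non-empty open subset of $V'$. Remove this subset and use noetherian induction.
\end{proof}

\begin{lemma}\label{coord}
There are a bijective morphism of varieties $X'\to X$ and morphisms $\xi:X'\times F_n\to X^{[n]}$, $n\ge0$, such that for each point $x$ the map $\xi(x,-)$ is a bijection from $F_n$ onto the set of subschemes of $X$ of length $n$ supported at $x$.
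\end{lemma}

\begin{proof}
As $X$ is smooth of pure dimension $d$, it has a finite partition into locally closed subvarieties $\Sigma$, each contained in an open set $U$ with an \'etale map $z:U\to\C^d$. Let $X'$ be the disjoint union of these pieces. Fix one of them and put $R=\Sigma\times F_n$. The \'etale $R$-morphism
$$R\times U\to R\times\C^d,\qquad(x,h,u)\mapsto(x,h,z(u)-z(x)),$$
maps the section $\{u=x\}$ isomorphically onto the zero section, so it identifies their infinitesimal neighborhoods of every order. The universal family over $F_n$, pulled back to $R$, is supported on the zero section and hence lies in one of these neighborhoods. It therefore corresponds to a subscheme of $R\times U$ which is finite and flat of degree $n$ over $R$, and in particular closed in $R\times X$. Define $\xi$ on $R$ as the classifying map of this family. For fixed $x$, it transports ideals along the isomorphism $\widehat{\mathcal O}_{\C^d,0}\cong\widehat{\mathcal O}_{X,x}$ given by $z-z(x)$, so it is a bijection as claimed.
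\end{proof}

\subsection{The bijection}
Put $\Sym X=\bigsqcup_nX^{(n)}$. A \emph{graded variety over $\Sym X$} is a graded variety $V$ with morphisms $V_n\to X^{(n)}$. The product of two of these lies over $\Sym X$ by addition of cycles. We regard $\Hilb X:=\bigsqcup_nX^{[n]}$ as lying over $\Sym X$ by the maps $\pi_n$. For a graded variety $Y$ with $Y_0=\emptyset$, we grade $X\times Y$ by its second factor, and use the map
$$\Sym(X\times Y)\to\Sym X,\qquad\sum_i(x_i,v_i)\mapsto\sum_i|v_i|\cdot x_i.$$

\begin{prop}\label{bij}
There are a graded variety $W$ over $\Sym X$ and bijective morphisms over $\Sym X$
$$\Hilb X\times\Sym(X\times B)\xleftarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }\Sym(X\times A).$$
\end{prop}

\begin{proof}
Let $C=F\times\Sym B$. For $c\in C$, write $c=(h(c),b(c))$, and let $a(c)\in\Sym A$ be its image under the isomorphism of Lemma \ref{swap}. Let $C_+$ be the part of $C$ of positive weight, and put
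$$W=\bigsqcup_{m\ge0}\big\{(x_i,c_i)_{i=1}^m\in(X'\times C_+)^m\ :\ x_i\ne x_j\text{ for }i\ne j\big\}\big/S_m.$$
Grade $W$ by $\sum|c_i|$, and map it to $\Sym X$ by $\sum|c_i|\cdot x_i$. Only terms with $m\le n$ contribute to $W_n$, so $W_n$ is a variety. Define
$$\varphi=\Big(\bigsqcup_i\xi(x_i,h(c_i)),\ \sum_i\{x_i\}\times b(c_i)\Big),\qquad\psi=\sum_i\{x_i\}\times a(c_i).$$
On ordered tuples these formulas define morphisms. Indeed, a disjoint union of finite flat families is finite and flat, addition of cycles is a morphism, and for any variety $Y$ the map $X\times Y^{(l)}\to(X\times Y)^{(l)}$, $(x,v)\mapsto\{x\}\times v$, is induced by the $S_l$-equivariant morphism $X\times Y^l\to(X\times Y)^l$. The formulas are $S_m$-invariant, so they descend to $W$, and they preserve the cycle on $X$.

To check bijectivity, call a function from the set $X$ to a graded variety \emph{finite} if all but finitely many points are sent to weight zero. The points of $W$ are the finite functions $X\to C$. A finite subscheme of $X$ is the disjoint union of its parts at the points of its support, so by Lemma \ref{coord} the points of $\Hilb X$ are the finite functions $X\to F$. By collecting the terms with the same first coordinate, the points of $\Sym(X\times A)$ become the finite functions $X\to\Sym A$, and likewise for $B$. In these terms $\varphi$ and $\psi$ are composition with the weight-preserving bijections $C=F\times\Sym B$ and $C\cong\Sym A$.
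\end{proof}

\section{Proof of the main result}

\subsection{Motivic Hirzebruch classes}\label{tools}
We use the following three results. Here $\td_*$ is the Todd class transformation of \cite{BFM} on the Grothendieck group $G_0$ of coherent sheaves, and $\lambda_s\mathcal E=\sum_p[\Lambda^p\mathcal E]\,s^p$.

\medskip
\noindent{\bf (a) Formal properties} \cite{BSY}. The homomorphisms $T_{y*}:K_0(var/Z)\to H_*(Z)$ commute with proper push-forward and with cross products. For $Z$ a point one gets the ring homomorphism $\chi_y:K_0(var/\C)\to\Z[y]$. By definition $T_{y*}(Z)=T_{y*}[id_Z]$. If $M$ is smooth and pure-dimensional, and $u_i$ are the Chern roots of $TM$, then
$$\Ty(M)=\prod_iQ(y,u_i)\cap[M],\qquad Q(y,u):=\frac{u(1-ye^{-u})}{1-e^{-u}}.$$

\medskip
\noindent{\bf (b) Finite quotients.} Let a finite group $G$ act on a smooth variety $N$, with quotient map $q:N\to N/G$. Then
$$T_{y*}(N/G)=\sum_p\td_*\big[(q_*\Omega^p_N)^G\big]\,y^p.$$
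This is the definition of $T_{y*}$ by the Du Bois complex \cite{BSY}, since for $N/G$ the $p$-th graded piece of that complex is $(q_*\Omega^p_N)^G[-p]$ \cite[Th\'eor\`eme 5.12]{DB}.

\medskip
\noindent{\bf (c) The fixed point formula.} If $g$ is an $\mathcal O$-linear automorphism of finite order of a coherent sheaf $\mathcal G$, with eigensheaves $\mathcal G_\zeta$, put $\tr_g\mathcal G=\sum_\zeta\zeta\,[\mathcal G_\zeta]\in G_0\otimes\C$. In the situation of (b), let $g\in G$, let $\iota:N^g\to N$ be the inclusion of the smooth fixed locus, and let $\nu^*$ be its conormal bundle. For every $G$-equivariant vector bundle $\mathcal E$ on $N$,
$$\td_*(\tr_gq_*\mathcal E)=(q\iota)_*\Big(\frac{\ch(\tr_g\iota^*\mathcal E)}{\ch(\tr_g\lambda_{-1}\nu^*)}\,\td(TN^g)\cap[N^g]\Big).$$
This is the Lefschetz--Riemann--Roch theorem for a smooth source. It results from applying $\td_*\tr_gq_*$ to the identity $[\mathcal E]=\iota_*(\iota^*[\mathcal E]/\lambda_{-1}\nu^*)$ in $\langle g\rangle$-equivariant $K$-theory localized at $g$. For that identity see \cite[\S\S2--3]{T}, where $N$ need not be complete, or \cite{BFQ} for the projective case.

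\subsection{Hirzebruch classes of symmetric products}
For a graded variety $V$ over $\Sym X$, put
$$\TT(V)=\sum_{n\ge0}\Ty[V_n\to X^{(n)}]\,t^n\in PH_*(X).$$
This is a unit when $V_0$ is a point. By (a) we have $\TT(V\times V')=\TT(V)\odot\TT(V')$. By Lemma \ref{piece}, the source and target of a bijective morphism over $\Sym X$ have the same $\TT$.

\begin{lemma}\label{smooth}
If $M$ is a smooth pure-dimensional variety, then in $PH_*(M)$
$$\sum_{n\ge0}\Ty(M^{(n)})\,t^n=\exp\Big(\sum_{r\ge1}d^r_*\Psi_r\Ty(M)\,\frac{t^r}{r}\Big).$$
\end{lemma}

\begin{proof}
We may use complex coefficients. Take $N=M^n$ and $G=S_n$. For a coherent sheaf $\mathcal G$ on $N/G$ with an $\mathcal O$-linear $G$-action, the isotypic decomposition and the orthogonality of characters give $[\mathcal G^G]=\frac1{n!}\sum_g\tr_g\mathcal G$. So (b) and (c) yield
$$\Ty(M^{(n)})=\frac1{n!}\sum_{g\in S_n}(q\iota)_*\theta_g,\qquad
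\theta_g:=\frac{\ch(\tr_g\lambda_{-y}\iota^*\Omega^1_N)}{\ch(\tr_g\lambda_{-1}\nu^*)}\,\td(TN^g)\cap[N^g].$$

Consider first an $r$-cycle $g$ acting on $M^r$. Its fixed locus is the diagonal $M$. The bundle $\iota^*\Omega^1_{M^r}$ is the sum of one copy of $\Omega^1_M$ for each eigenvalue $\zeta$ with $\zeta^r=1$, and $\nu^*$ is the sum of the copies with $\zeta\ne1$. Each Chern root $u$ of $TM$ therefore contributes to $\theta_g$ the factor
$$\frac{\prod_{\zeta}(1-y\zeta e^{-u})}{\prod_{\zeta\ne1}(1-\zeta e^{-u})}\cdot\frac{u}{1-e^{-u}}
=\frac{u(1-y^re^{-ru})}{1-e^{-ru}}=\frac1r\,Q(y^r,ru).$$
The component of $\theta_g$ in $H^{BM}_{2j}$ has degree $\dim M-j$ in the Chern roots. It is thus obtained from the same component of $\Ty(M)$ by substituting $y^r$ for $y$ and multiplying by $r^{-\dim M}r^{\dim M-j}=r^{-j}$. In other words, $\theta_g=\Psi_r\Ty(M)$.

Now let $g\in S_n$ have $m_r$ cycles of length $r$. The pair $(M^n,g)$ is the product of the pairs belonging to its cycles, and $\theta_g$ is the cross product of their classes. Hence
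$$(q\iota)_*\theta_g=\prod_r\big(d^r_*\Psi_r\Ty(M)\big)^{m_r}$$
for the Pontrjagin product. There are $n!/\prod_rr^{m_r}m_r!$ permutations of this type, and summing over all sequences $(m_r)$ gives the exponential.
\end{proof}

\begin{prop}\label{symprod}
If $Y$ is a graded variety with $Y_0=\emptyset$, then
$$\TT(\Sym(X\times Y))=\prod_{k\ge1}(1-t^kd^k_*)^{-\chi_{-y}(Y_k)\cdot\Ty(X)}.$$
\end{prop}

\begin{proof}
In weights at most $n$, $\Sym(X\times Y)$ coincides with $\prod_{k\le n}\Sym(X\times Y_k)$. So we may assume that $Y$ is a single variety, placed in weight $k$. For $Y'\subset Y$ closed, addition of cycles is a bijective morphism
$$\Sym(X\times Y')\times\Sym(X\times(Y\setminus Y'))\to\Sym(X\times Y)$$
over $\Sym X$. Thus both sides of the formula, as functions of $Y$, define homomorphisms from $(K_0(var/\C),+)$ to the units of $PH_*(X)$. By resolution of singularities, we may assume that $Y$ is smooth, projective and connected.

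Then $M=X\times Y$ is smooth, the projection $p:M\to X$ is proper, and (a) gives $p_*\Ty(M)=\chi_{-y}(Y)\cdot\Ty(X)$. The structure maps
$$f_n:M^{(n)}\to X^{(kn)},\qquad\sum_iw_i\mapsto\sum_ik\cdot p(w_i),$$
are proper and respect addition. So $\gamma\,t^n\mapsto(f_{n*}\gamma)\,t^{kn}$ defines a ring homomorphism $PH_*(M)\to PH_*(X)$, which we apply to Lemma \ref{smooth}. The left side becomes $\TT(\Sym(X\times Y))$. Since $f_r\circ d^r=d^{kr}\circ p$, the right side becomes (\ref{hexp}) with $\gamma=p_*\Ty(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{bij} gives
$$\TT(\Hilb X)\odot\TT(\Sym(X\times B))=\TT(\Sym(X\times A)).$$
Evaluate the last two series by Proposition \ref{symprod} and divide. In view of (\ref{alpha}), the result is
$$\TT(\Hilb X)=\prod_{k\ge1}(1-t^kd^k_*)^{-\chi_{-y}(\alpha_k)\cdot\Ty(X)}.$$
As $\pi_n$ is proper, the coefficient of $t^n$ on the left is $\pi_{n*}\Ty(X^{[n]})$. This proves the first equality of the theorem.

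For the second, apply Proposition \ref{symprod} with a point in place of $X$. It says that $\chi_{-y}$ sends $(1-t^k)^{-[Y]}$ to $(1-t^k)^{-\chi_{-y}(Y)}$ for every variety $Y$. Applying the ring homomorphism $\chi_{-y}$ to (\ref{euler}) therefore gives
$$1+\sum_{n\ge1}\chi_{-y}(\Hilb^n_{\C^d,0})\,t^n=\prod_{k\ge1}(1-t^k)^{-\chi_{-y}(\alpha_k)},$$
and the second equality holds by the definition of its right side.\qed

\end{document}
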